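\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\bfW}{\mathbf{W}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Proj}{Proj}
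\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Invariants and periods of cubic pairs]{On the invariants and the periods of a cubic threefold with a hyperplane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laza, Pearlstein and Zhang proved that a GIT moduli space of pairs $(X,H)$, where $X\subset\bP^4$ is a cubic threefold and $H$ is a hyperplane, is the Baily--Borel compactification of a $14$-dimensional locally symmetric variety of type IV. We give a short proof. Automorphic forms pull back to invariants of pairs, and every invariant that comes from cubic fourfolds is such a pullback. The period map therefore extends to a finite morphism, which has degree one by the Torelli theorem. No Borcherds product and no description of either boundary is needed.
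\end{abstract}

\maketitle

\section*{Introduction}

A moduli space that admits both a GIT construction and a Hodge theoretic construction has two natural compactifications, and in general they are only birational. Pairs $(X,H)$ formed by a cubic threefold and a hyperplane in $\bP^4$ provide an example in which they coincide. This was discovered by Laza, Pearlstein and Zhang \cite{LPZ}, who came to these pairs from weighted fourfolds of $K3$ type and from the singularity $O_{16}$. The aim of this paper is to simplify the proof.

The construction of \cite{LPZ}, which is modeled on that of Allcock, Carlson and Toledo \cite{ACT}, attaches to $X=(f=0)$ and $H=(l=0)$ the cubic fourfold $Y=(f+ly_5^2=0)$. Let $\calM_0$ be the moduli space of pairs for which $Y$ is smooth. Changing the sign of $y_5$ is an involution of $Y$. Its invariant lattice $M\subset H^4(Y,\bZ)$ is generated by the classes of $27$ planes, and $T=M^\perp$ has signature $(14,2)$. We write $\calD_M$ for a component of the period domain of $T$, and $O^+(T)$ for the stabilizer of this component in $O(T)$. The line $H^{3,1}(Y)$ defines a period map $\calP_0:\calM_0\to\calD_M/O^+(T)$.

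On the GIT side, the group $\SL(5,\bC)$ acts on
\[
\bfP=\bP H^0(\bP^4,\calO(3))\times\bP H^0(\bP^4,\calO(1)),
\]
and the quotient for the linearization $\calO(a,b)$ is denoted by $\calM(b/a)$. The following statement combines the two main theorems of \cite{LPZ}.

\begin{theorem}[= Theorem \ref{main}]
The period map $\calP_0:\calM_0\to\calD_M/O^+(T)$ is an open embedding. It extends to an isomorphism from $\calM(\frac13)$ onto the Baily--Borel compactification $(\calD_M/O^+(T))^*$.
\end{theorem}

The proof compares three graded rings: the ring $\calA$ of automorphic forms for $O^+(T)$, the ring $\calR$ of invariants that defines $\calM(\frac13)$, and the ring $\calB$ obtained by evaluating the invariants of cubic fourfolds on $f+ly_5^2$. Pulling back by the periods gives a homomorphism $\rho$ with
\[
\calB\subset\rho(\calA)\subset\calR .
\]
The first inclusion holds because $\calD_M$ avoids the hyperplanes omitted by the period map for cubic fourfolds. The second is an application of Hartogs' theorem. For general reasons $\calR$ is finite over $\calB$, and so it is finite over $\calA$. Thus $\calP_0$ extends to a finite morphism $\Proj\calR\to\Proj\calA$. Since $\calP_0$ is injective and the target is normal, this morphism is an isomorphism.

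Like the earlier proofs, ours rests on two theorems about arbitrary cubic fourfolds: the Torelli theorem of Voisin (Theorem \ref{torelli}), and the description of the image of the period map by Looijenga and Laza (Theorem \ref{image}). Everything specific to pairs is proved here, and no result of \cite{LPZ} or \cite{YZ} is used.

\begin{remark}
The proof in \cite{LPZ} characterizes the fourfolds $Y$ by their Hodge structures, proves a local Torelli theorem, and matches two Heegner divisors with two kinds of degenerate pairs. It then finds the slope $\frac13$ from a quasi-pullback of Borcherds' form $\Phi_{12}$ and the degrees of two discriminants. None of these steps occurs below. We do follow \cite{LPZ} in Section \ref{lattices}. The statements there, and the idea of using the $27$ planes and $W(E_6)$, come from that paper, although our proofs avoid its matrix computations.
\end{remark}

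\begin{remark}
The closest work is that of Yu and Zheng \cite{YZ}, who treat cubic fourfolds with any prescribed symmetry and recover the case of pairs (see \cite[Prop.~6.5]{YZ}). From them we take the GIT setup of Section \ref{forms}, the use of Luna's finiteness theorem \cite{Luna}, and the idea of concluding by normality. They construct moduli spaces of marked symmetric cubics and determine the image of their period maps. They then compare both compactifications with the compactified moduli space of all cubic fourfolds, by means of a functoriality theorem for Looijenga compactifications proved in their appendix. The two inclusions above replace these steps. In particular, we never map one arithmetic compactification to another, and the surjectivity of the extended period map comes out of a dimension count.

Passing from automorphic forms to invariants by way of periods is an old idea, found in Igusa \cite{Igusa}. For cubic fourfolds it is due to Looijenga \cite{Loo}.
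\end{remark}

\section{Encode a cubic pair as a symmetric cubic form}\label{forms}

In this section we realize $\calM(\frac13)$ as the quotient of a linear space of cubic forms in six variables. We then show that its coordinate ring is finite over the invariants of cubic fourfolds.

\begin{notation}
Let $\bfW$ be the space of cubic forms in $y_0,\dots,y_5$. For $F\in\bfW$ put $Y_F=(F=0)\subset\bP^5$.
\begin{itemize}
\item $\sigma=\diag(1,1,1,1,1,-1)$. Its fixed locus in $\bP^5$ consists of the hyperplane $\bP^4=(y_5=0)$ and the point $p=[0,\dots,0,1]$.
\item $\bfV\subset\bfW$: the $\sigma$-invariant forms. These are the forms $F=f+ly_5^2$ with $f$ cubic and $l$ linear in $y=(y_0,\dots,y_4)$. We put $X=(f=0)$ and $H=(l=0)$ in $\bP^4$.
\item $G=\{\diag(g,\det g^{-1})\mid g\in\mathrm{GL}(5,\bC)\}$: the centralizer of $\sigma$ in $\SL(6,\bC)$.
\item $\calR=\bC[\bfV]^G$, and $\calB\subset\calR$ is the image of $\bC[\bfW]^{\SL(6,\bC)}$ under restriction.
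\end{itemize}
\end{notation}

\begin{lemma}\label{slope}
We have $\Proj\calR=\calM(\frac13)$.
\end{lemma}

\begin{proof}
The group $G$ is generated by $\SL(5,\bC)$ and the substitutions $\diag(u,\dots,u,u^{-5})$, which send $(f,l)$ to $(u^3f,u^{-9}l)$. A polynomial of bidegree $(a,b)$ in $(f,l)$ is invariant under these substitutions exactly when $a=3b$. Hence $\calR=\bigoplus_{m\ge0}H^0(\bfP,\calO(3m,m))^{\SL(5,\bC)}$.
\end{proof}

Let $\calU\subset\calU'\subset\bfV$ be the Zariski open sets on which $Y_F$ is smooth, respectively at worst nodal.

\begin{lemma}\label{nodal}
A form $F\in\bfV$ lies in $\calU$ if and only if $X$ is a smooth threefold and $H$ is a hyperplane transverse to $X$. The complement of $\calU'$ in $\bfV$ has codimension at least $2$.
\end{lemma}

\begin{proof}
The singular points of $Y_F$ are given by
\[
df(y)+y_5^2\,dl=0,\qquad y_5\,l(y)=0 .
\]
The group $G$ has three orbits on $\bP^5$, namely $\{p\}$, $\bP^4$ and an open orbit. The point $p$ is singular exactly when $l=0$. The singular points on $\bP^4$ are those of $X$. If $l\ne0$, the singular points on the open orbit lie in pairs over the smooth points of $X$ at which $H$ is tangent. This proves the first assertion.

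The forms singular at a given point make up a linear space, and $G$ is connected. So $\bfV\setminus\calU$ is a union of three irreducible sets, one for each orbit. The first has codimension $5$, and it suffices to show that the other two meet $\calU'$.

If $X$ has a single node and $H$ is general, then $l$ is a unit at the only singular point of $Y_F$, so this point is a node. Next let $X$ be smooth and let $H$ be a general tangent hyperplane, so that $X\cap H$ has a single node. In affine coordinates $(l,x_1,x_2,x_3)$ centered at that node, write $f=f_0(x)+lu$. Here $f_0$ has a nondegenerate critical point at $0$, and $u(0)\neq0$. Then $F=f_0(x)+l\,(u+y_5^2)$. At each of the two singular points we can use $u+y_5^2$ as a coordinate in place of $y_5$, so both are nodes.
\end{proof}

The discriminant of cubic fourfolds restricts to an element $\Delta\in\calB$, and $\calU=(\Delta\ne0)$. A smooth cubic fourfold has finitely many automorphisms, so all $G$-orbits in the affine variety $\calU$ have dimension $25$ and are therefore closed. The orbits of $\bC^*\times G$ on $\calU$ are the projective equivalence classes of pairs. It follows that $\calM_0$ is the dense open subset $(\Delta\neq0)$ of $\calM(\frac13)$, and that its dimension is $40-26=14$.

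The next lemma is a case of Luna's theorem \cite{Luna} (compare \cite[Prop.~2.7]{YZ}). For an involution the standard argument by minimal vectors takes only a few lines.

\begin{lemma}\label{finite}
The ring $\calR$ is a finite $\calB$-module.
\end{lemma}

\begin{proof}
By a theorem of Hilbert, a ring of invariants is finite over any graded subalgebra whose homogeneous elements of positive degree cut out the null cone. So let $F\in\bfV$ satisfy $0\notin\overline{GF}$. We have to find a homogeneous $\SL(6,\bC)$-invariant of positive degree that does not vanish at $F$.

Choose a $\mathrm{U}(6)$-invariant Hermitian product on $\bfW$. Invariants are constant on $\overline{GF}$, so we may replace $F$ by a point of least norm in this set. Then $F\neq0$, and $\langle\xi F,F\rangle=0$ for every $\xi\in\mathfrak{sl}(6,\bC)$ that commutes with $\sigma$. If $\xi$ anticommutes with $\sigma$, then $F$ and $\xi F$ lie in different eigenspaces of the unitary operator $\sigma$, and again $\langle\xi F,F\rangle=0$. Thus $F$ is a critical point of the norm on its $\SL(6,\bC)$-orbit. By Kempf--Ness \cite{KN} an orbit containing such a point is closed, so an invariant separates $F$ from $0$.
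\end{proof}

\section{The lattices attached to the involution}\label{lattices}

We need two facts about the lattice $T$: its isometries extend to the full cohomology lattice, and its period domain avoids a certain arrangement of hyperplanes. Both will follow from a description of the invariant lattice.

Fix $F_b\in\calU$. Put $Y=Y_{F_b}$ and $\Lambda=H^4(Y,\bZ)$, and let $\eta\in\Lambda$ be the square of the hyperplane class. We use the following standard properties of smooth cubic fourfolds (see \cite{Voisin, Hassett}).
\begin{itemize}
\item The lattice $\Lambda$ is unimodular of signature $(21,2)$, we have $\eta^2=3$, and $\Lambda_0=\eta^\perp$ is even.
\item The lattice $\Lambda_0$ contains no Hodge class of square $2$ (\cite[\S4, Prop.~1]{Voisin}).
\item A plane in $Y$ has self-intersection $3$. Two planes have intersection number $1$ if they meet in a point, and $-1$ if they meet in a line.
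\item For smooth $Y_F$, the line $H^{3,1}(Y_F)$ is spanned by $\omega_F=\Res(\Omega/F^2)$, where $\Omega$ is the contraction of $dy_0\wedge\dots\wedge dy_5$ with the Euler vector field.
\end{itemize}

\begin{notation}
Let $s=\sigma^*\in O(\Lambda)$. Since $\sigma^*\Omega=-\Omega$, we have $s\omega_{F_b}=-\omega_{F_b}$.
\begin{itemize}
\item $M=\ker(s-1)$, $M_0=M\cap\Lambda_0$, and $T=M^\perp=\ker(s+1)$.
\item $\Gamma$: the stabilizer of $\eta$ in $O(\Lambda)$.
\item $\bL=\{\omega\in\Lambda_0\otimes\bC\mid\omega^2=0,\ \omega\cdot\bar\omega<0\}$.
\item $\bL_M$: the component of $\bL\cap(T\otimes\bC)$ containing $\omega_{F_b}$. Thus $\calD_M=\bL_M/\bC^*$.
\item $\calH_\infty\subset\bL$: the union of the hyperplane sections $x^\perp$, where $x\in\Lambda$ satisfies $x^2=x\cdot\eta=1$. This is the arrangement of discriminant $2$.
\end{itemize}
\end{notation}

We also recall a classical property of the root lattice $E_6$. The function $q(v)=\frac12v^2\bmod2$ is a nondegenerate quadratic form on $E_6/2E_6$, and
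\begin{equation}\label{weyl}
W(E_6)\longrightarrow O(E_6/2E_6,q)\quad\text{is an isomorphism}
\end{equation}
(\cite[Ch.~VI, \S4, Ex.~2]{Bourbaki}). By Witt's theorem, $W(E_6)$ is then transitive on the nonzero classes with a given value of $q$. Hence every nonzero class contains either a root or a sum of two orthogonal roots.

\begin{lemma}\label{e6}
We have $M_0\cong E_6(2)$. The lattice $M$ is generated by the classes of $27$ planes, and $T$ has signature $(14,2)$.
\end{lemma}

\begin{proof}
The fixed locus of $\sigma$ on $Y$ is $X\sqcup\{p\}$, which has Euler number $-6+1$. The Lefschetz formula gives $4+\tr s=-5$, so $M$ has rank $7$. Being orthogonal to $\omega_{F_b}$, the lattice $M$ consists of Hodge classes and is positive definite. This gives the signature of $T$.

Each line $\ell$ on the cubic surface $S=X\cap H$ spans, together with $p$, a $\sigma$-invariant plane in $Y$. Let $P_\ell\in M$ be its class. The intersection numbers recalled above say that
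\[
P_\ell\cdot P_{\ell'}=1-2\,\ell\cdot\ell'\qquad\text{for all }\ell,\ell'.
\]
The differences $\ell-\ell'$ generate $K_S^\perp\cong E_6(-1)$ in $\Pic(S)$. Since $K_S^\perp$ and $M_0$ are definite, the formula shows that $\ell-\ell'\mapsto P_\ell-P_{\ell'}$ is a well-defined injection $K_S^\perp\to M_0$ that multiplies the form by $-2$. Its image $E\cong E_6(2)$ has rank $6$ and determinant $2^6\cdot3$, so its index in $M_0$ is a power of $2$.

Suppose $E\ne M_0$. Then $v/2\in M_0$ for some $v\in E\setminus2E$. After changing $v$ modulo $2E$, we may assume that $v^2$ is $4$ or $8$. So $v/2$ is a Hodge class in $\Lambda_0$ of square $1$ or $2$, which is impossible. Hence $E=M_0$. Finally, $M=M_0+\bZ P_\ell$ because $P_\ell\cdot\eta=1$.
\end{proof}

\begin{proposition}\label{extend}
Every $g\in O(T)$ extends to an element of $\Gamma$ that commutes with $s$.
\end{proposition}

\begin{proof}
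We have $3M\subset\bZ\eta\oplus M_0$, so $M_0\cdot M\subset2\bZ$ by Lemma \ref{e6}. Hence the reflections in the vectors of square $4$ of $M_0$ preserve $M$, and $W(E_6)$ acts on $M$ fixing $\eta$. For the same reason $v\mapsto v/2$ defines an equivariant injection
\[
E_6/2E_6=M_0/2M_0\longrightarrow M^*/M .
\]
As $\Lambda$ is unimodular, every element of $M^*$ is the projection $\frac12(x+sx)$ of some $x\in\Lambda$. So $M^*/M$ is killed by $2$. Its order divides $\det(\bZ\eta\oplus M_0)=2^6\cdot9$, and therefore the injection is bijective.

Unimodularity also implies that $\Lambda/(M\oplus T)$ is the graph of an isomorphism $M^*/M\cong T^*/T$. Suppose $v/2+t\in\Lambda$ with $v\in M_0$ and $t\in T^*$. This vector lies in the even lattice $\Lambda_0$, so $t^2\equiv v^2/4\pmod2$. Thus our identification of $T^*/T$ with $E_6/2E_6$ carries the discriminant form $t^2\bmod 2$ to $q$. By \eqref{weyl}, some $w\in W(E_6)$ acts on this group in the same way as $g$. Then $w\oplus g$ preserves the graph, and hence $\Lambda$. It fixes $\eta$ and commutes with $s$.
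\end{proof}

The proof of the next lemma uses Looijenga's observation that two hyperplanes of $\calH_\infty$ which meet determine a third one (cf.\ \cite[Lem.~1.2]{Loo}). If $s$ exchanges the two, it preserves the third.

\begin{lemma}\label{avoid}
The cone $\bL_M$ is disjoint from $\calH_\infty$.
\end{lemma}

\begin{proof}
Suppose $\omega\in\bL_M$ is orthogonal to $x\in\Lambda$, where $x^2=x\cdot\eta=1$. Then $\omega$ is also orthogonal to $sx$. The form is positive definite on the real vectors orthogonal to $\omega$, and $sx\ne-x$ because $sx\cdot\eta=1$. By Cauchy--Schwarz, either $sx=x$ or $x\cdot sx=0$. Put $z=x$ in the first case and $z=\eta-x-sx$ in the second. In both cases $z\in M$ and $z^2=z\cdot\eta=1$. So $\eta-3z\in M_0$ has square $6$, whereas every square in $E_6(2)$ is divisible by $4$.
\end{proof}

\section{Periods of cubic pairs $(X,H)$}\label{periods}

We now define the period map, keeping track of the vector $\omega_F$ and not only of the line it spans, and we check that it is injective.

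A \emph{marking} of a smooth cubic $Y_F$ is an isometry $\mu:H^4(Y_F,\bZ)\to\Lambda$ that sends the square of the hyperplane class to $\eta$. The class of $\mu(\omega_F)$ in $\bL/\Gamma$ does not depend on $\mu$. For $F\in\calU$, call $\mu$ \emph{admissible} if $\mu\sigma^*=s\mu$ and $\mu(\omega_F)\in\bL_M$. The first condition just says that $\mu$ maps the invariant lattice onto $M$.

Parallel transport along paths in $\calU$ preserves admissibility. Since $\calU$ is connected, every $F\in\calU$ has an admissible marking. Two such markings differ on $T$ by an element of $O^+(T)$. We obtain a holomorphic map
\[
\calU\longrightarrow\bL_M/O^+(T),\qquad F\longmapsto\mu(\omega_F).
\]
It is $G$-invariant, because $G$ commutes with $\sigma$ and preserves $\Omega$. It is homogeneous of degree $-2$, because $\omega_{cF}=c^{-2}\omega_F$. Dividing by $\bC^*$ gives the period map $\calP_0:\calM_0\to\calD_M/O^+(T)$ of \cite{LPZ}.

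\begin{theorem}[{Voisin \cite{Voisin}; see \cite[\S1.2]{Zheng} for this form}]\label{torelli}
Let $Y$ and $Y'$ be smooth cubic fourfolds. Every Hodge isometry $H^4(Y,\bZ)\to H^4(Y',\bZ)$ that preserves the square of the hyperplane class is induced by a unique projective isomorphism $Y'\to Y$.
\end{theorem}

\begin{proposition}\label{injective}
The map $\calP_0$ is injective.
\end{proposition}

\begin{proof}
Let $F,F'\in\calU$ have admissible markings $\mu,\mu'$, and suppose that $g\in O^+(T)$ sends $\mu(\omega_F)$ to a multiple of $\mu'(\omega_{F'})$. Extend $g$ to $\Lambda$ by Proposition \ref{extend}. By Theorem \ref{torelli}, the Hodge isometry $\mu'^{-1}g\mu$ is induced by a projective isomorphism $\beta:Y_{F'}\to Y_F$. This isometry commutes with $\sigma^*$, so uniqueness gives $\sigma\beta\sigma=\beta$. Hence $\beta$ preserves $\bP^4$ and $p$. Now $X=Y_F\cap\bP^4$, and $H$ is the intersection of $\bP^4$ with the tangent hyperplane to $Y_F$ at $p$. So $\beta$ carries $(X',H')$ to $(X,H)$.
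\end{proof}

\section{Compactifying the period map}

In this section we place the automorphic forms between $\calB$ and $\calR$, and deduce the main theorem.

Let $\calA_k$ be the space of $O^+(T)$-invariant holomorphic functions on $\bL_M$ that are homogeneous of degree $-k$. By the Koecher principle no condition at the cusps is required. By Baily--Borel \cite{BB}, the ring $\calA=\bigoplus_{k\ge0}\calA_k$ is finitely generated, and
\[
(\calD_M/O^+(T))^*=\Proj\calA
\]
is a normal irreducible projective variety of dimension $14$ that contains $\calD_M/O^+(T)$ as a Zariski open subset.

Let $\bfW'\subset\bfW$ be the open set of forms $F$ for which $Y_F$ has at worst simple (A-D-E) singularities.

\begin{theorem}[{Looijenga \cite[Thm.~3.1]{Loo}, Laza \cite[Thm.~1.1]{Laza}}]\label{image}
The map $F\mapsto\mu(\omega_F)\in\bL/\Gamma$ extends holomorphically to $\bfW'$, and induces an isomorphism
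\[
\bfW'/\SL(6,\bC)\cong(\bL\setminus\calH_\infty)/\Gamma .
\]
\end{theorem}

The theorem is usually quoted after dividing both sides by $\bC^*$. The version for cones expresses, in addition, that $\omega_F$ identifies the automorphic line bundle with $\calO(2)$, which is part of Looijenga's statement.

For $\phi\in\calA_k$ and $F\in\calU$, put $\rho(\phi)(F)=\phi(\mu(\omega_F))$, where $\mu$ is any admissible marking. By Section \ref{periods}, $\rho(\phi)$ is a $G$-invariant holomorphic function on $\calU$, homogeneous of degree $2k$.

\begin{proposition}\label{sandwich}
We have $\calB\subset\rho(\calA)\subset\calR$.
\end{proposition}

\begin{proof}
Let $I$ be a nonzero homogeneous $\SL(6,\bC)$-invariant on $\bfW$. Its degree is even, say $2k$, because $-1\in\SL(6,\bC)$. By Theorem \ref{image} we have $I(F)=\psi(\mu(\omega_F))$ for a $\Gamma$-invariant holomorphic function $\psi$ on $\bL\setminus\calH_\infty$, homogeneous of degree $-k$. The restriction $\phi=\psi|_{\bL_M}$ is holomorphic on all of $\bL_M$ by Lemma \ref{avoid}, and it is $O^+(T)$-invariant by Proposition \ref{extend}. So $\phi\in\calA_k$ and $\rho(\phi)=I|_{\calU}$. This proves the first inclusion.

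For the second, let $\phi\in\calA_k$. We claim that $\rho(\phi)$ is bounded near every $F_0\in\calU'$. Let $\omega_0\in\bL$ represent the image of $F_0$ under the extended map of Theorem \ref{image}. Since $\Gamma$ acts properly discontinuously, $\omega_0$ has a relatively compact open neighborhood $N\subset\bL$ any two of whose $\Gamma$-translates are equal or disjoint. Choose a ball $B\subset\calU'$ around $F_0$ that maps into the image of $N$ in $\bL/\Gamma$.

Take an admissible marking at one point of the connected set $B\cap\calU$, and transport it along all paths in this set. The vector $\mu(\omega_F)$ moves continuously in $\Gamma N\cap\bL_M$, so it never leaves the translate $\gamma N$ in which it starts. As $\bL_M$ is closed in $\bL$, the set $\gamma\overline N\cap\bL_M$ is compact, and $\phi$ is bounded on it. This proves the claim.

By Riemann's extension theorem, $\rho(\phi)$ extends holomorphically to $\calU'$. By Lemma \ref{nodal} and Hartogs' theorem, it extends to $\bfV$. A homogeneous entire function is a polynomial, so $\rho(\phi)\in\calR$.
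\end{proof}

\begin{theorem}\label{main}
The period map $\calP_0:\calM_0\to\calD_M/O^+(T)$ is an open embedding. It extends to an isomorphism $\calM(\frac13)\cong(\calD_M/O^+(T))^*$.
\end{theorem}

\begin{proof}
By Lemma \ref{finite} and Proposition \ref{sandwich}, the homomorphism $\rho:\calA\to\calR$, which doubles degrees, makes $\calR$ a finite $\calA$-module. In view of Lemma \ref{slope}, it induces an everywhere defined finite morphism
\[
\calP:\calM(\tfrac13)=\Proj\calR\longrightarrow\Proj\calA=(\calD_M/O^+(T))^* .
\]
By the definition of $\rho$, the restriction of $\calP$ to $\calM_0$ is $\calP_0$. Both varieties are irreducible of dimension $14$, so $\calP$ is surjective. It is injective on the dense open set $\calM_0$ by Proposition \ref{injective}, so it is birational. A finite birational morphism onto a normal variety is an isomorphism. Thus $\calP$ is an isomorphism, and its restriction $\calP_0$ is an open embedding.
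\end{proof}

\begin{remark}
The discriminant of cubic fourfolds has degree $6\cdot2^5=192$. So $\Delta$ is a section of $\calO(144,48)$ by the proof of Lemma \ref{slope}, and it is the pullback of an automorphic form of weight $96$ by Proposition \ref{sandwich}. This explains the line bundle $\calO(144,48)$ that appears in \cite{LPZ} as the outcome of the Borcherds relation.
\end{remark}

\begin{thebibliography}{LPZ18}

\bibitem[ACT11]{ACT}
D.~Allcock, J.~A. Carlson and D.~Toledo, \emph{The moduli space of cubic threefolds as a ball quotient}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~985.

\bibitem[BB66]{BB}
W.~L. Baily, Jr. and A.~Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. (2) \textbf{84} (1966), 442--528.

\bibitem[Bou02]{Bourbaki}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, Berlin, 2002.

\bibitem[Has00]{Hassett}
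B.~Hassett, \emph{Special cubic fourfolds}, Compositio Math. \textbf{120} (2000), 1--23.

\bibitem[Igu67]{Igusa}
J.~Igusa, \emph{Modular forms and projective invariants}, Amer. J. Math. \textbf{89} (1967), 817--855.

\bibitem[KN79]{KN}
G.~Kempf and L.~Ness, \emph{The length of vectors in representation spaces}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math., vol.~732, Springer, Berlin, 1979, pp.~233--243.

\bibitem[Laz10]{Laza}
R.~Laza, \emph{The moduli space of cubic fourfolds via the period map}, Ann. of Math. (2) \textbf{172} (2010), 673--711.

\bibitem[LPZ18]{LPZ}
R.~Laza, G.~Pearlstein and Z.~Zhang, \emph{On the moduli space of pairs consisting of a cubic threefold and a hyperplane}, Adv. Math. \textbf{340} (2018), 684--722.

\bibitem[Loo09]{Loo}
E.~Looijenga, \emph{The period map for cubic fourfolds}, Invent. Math. \textbf{177} (2009), 213--233. Numbering as in arXiv:0705.0951.

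\bibitem[Lun75]{Luna}
D.~Luna, \emph{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975), 231--238.

\bibitem[Voi86]{Voisin}
C.~Voisin, \emph{Th\'eor\`eme de Torelli pour les cubiques de $\bP^5$}, Invent. Math. \textbf{86} (1986), 577--601; erratum, ibid. \textbf{172} (2008), 455--458.

\bibitem[YZ20]{YZ}
C.~Yu and Z.~Zheng, \emph{Moduli spaces of symmetric cubic fourfolds and locally symmetric varieties}, Algebra Number Theory \textbf{14} (2020), 2647--2683.

\bibitem[Zhe21]{Zheng}
Z.~Zheng, \emph{Orbifold aspects of certain occult period maps}, Nagoya Math. J. \textbf{243} (2021), 137--156.

\end{thebibliography}

\end{document}
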